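\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sfl}{\operatorname{sf}}

\begin{document}
\title[Exceptional sets and bound states]{Exceptional sets and bound states of planar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

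\begin{abstract}
The exceptional set of the zero-energy scattering transform is related to the bound states of a real, compactly supported potential in two dimensions, with no smallness assumption. For every radial potential the exceptional circles are counted exactly, and the scattering transform is shown to have a simple pole on each of them. Without any symmetry, the Schr\"odinger operator is nonnegative if and only if there are no exceptional points, provided that the origin is also tested; smooth radial examples show that this proviso is needed. With one bound state the exceptional set is a Jordan curve, a figure eight, or empty, according to the number of decaying zero-energy solutions. With two bound states it can have arbitrarily many components.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
The complex geometric optics (CGO) solutions of a planar Schr\"odinger equation at zero energy break down at certain values of the spectral parameter. Music, Perry and Siltanen \cite{MPS} found a circle of such values for small radial perturbations of a radial potential of conductivity type. Here we count these circles for an arbitrary radial potential. We then remove the symmetry, and describe the exceptional set over the whole range in which there is a single bound state.

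Throughout, $q$ is a real, bounded, compactly supported function of $z=x+iy$. We write $H=-\Delta+q$ and denote by $N=N(q)$ the number of negative eigenvalues of $H$, counted with multiplicity.

\begin{definition}
For $k\in\C$, let $X(k)$ be the space of real solutions of $Hh=0$ on $\R^2$ with $e^{-ikz}h(z)\to0$ as $|z|\to\infty$. The {\em multiplicity} of $k$ is $m(k)=\dim X(k)$, and the {\em exceptional set} is $\E=\{k\neq0:m(k)>0\}$.
\end{definition}

\noindent
As is customary, $\E$ omits the origin. The number $m(0)$ of decaying zero-energy solutions will nevertheless enter our results. For $k\notin\E\cup\{0\}$ there is exactly one solution of $H\psi=0$ with $e^{-ikz}\psi(z,k)\to1$, and the \emph{scattering transform} is
\[
\bt(k)=\int e^{i\overline k\overline z}q(z)\psi(z,k)\,dz ,
\]
where $dz$ is area measure.

A potential is \emph{of conductivity type} if it equals $\Delta\psi_0/\psi_0$ for a smooth positive function $\psi_0$ which is $1$ near infinity. Nachman \cite{Nachman} proved, in solving the inverse conductivity problem, that $\E$ is then empty. Music \cite{Music} extended this to all potentials with $N=0$. Nonnegativity of $H$ is also the condition under which the Novikov--Veselov equation has been solved globally by inverse scattering \cite{MP,NPT}.

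The \emph{supercritical} case $N\geq1$ is much less well understood. Consider
\begin{equation}\label{eq:family}
q_\lambda=q_0+\lambda w ,
\end{equation}
where $q_0$ is of conductivity type and $w\in C_0^\infty(\R^2)$ is nonnegative and nonzero. The main theorem of \cite{MPS} states that, for radial $q_0$ and $w$ and small $|\lambda|$, the set $\E$ is empty if $\lambda>0$, and is one circle, on which $|\bt|$ blows up, if $\lambda<0$. Lakshtanov and Vainberg \cite{LV} obtained the corresponding description of $\E$ without radial symmetry, again for small $|\lambda|$, and gave a test for exceptional points on a path in terms of data at its ends. Music and Perry \cite{MP} showed that scattering data with the regularity, decay and small-$k$ behavior found in \cite{Music} can only come from nonnegative operators. The problem of describing the geometry of exceptional sets goes back to Grinevich and S.~P.~Novikov \cite{GN88}.

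Our first theorem covers every radial potential. Let $N_{\rm rad}$ be the number of negative eigenvalues of $H$ on radial functions.

\begin{theorem}\label{thm:radial}
If $q$ is radial, then $\E$ is a finite union of circles $|k|=r_j$, and
\begin{equation}\label{eq:count}
\sum_j m(r_j)=N_{\rm rad}-\tfrac12\,m(0).
\end{equation}
The function $\bt$ is real, radial and real-analytic off $\E\cup\{0\}$, and
\begin{equation}\label{eq:residue}
\bt(k)=\pm\frac{2\pi r_j\,m(r_j)}{|k|-r_j}+\cO(1)\qquad\text{as }|k|\to r_j ,
\end{equation}
with a sign depending on $j$.
\end{theorem}

Thus there is one circle for each radial bound state, if the origin is regarded as a collapsed circle of multiplicity $m(0)/2$. Bound states with nonzero angular momentum contribute nothing. Our second theorem assumes no symmetry.

\begin{theorem}\label{thm:general}
Let $q$ be real, bounded and compactly supported.
\newline(1) $N=0$ if and only if $m(k)=0$ for every $k\in\C$.
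\newline(2) Suppose that $N=1$. Near each of its points $\E$ is a regular real-analytic curve, on which $m=1$ and near which $|\bt(k)|$ is comparable to $1/\operatorname{dist}(k,\E)$. Moreover $m(0)\le2$, and
\begin{itemize}
\item[(a)] if $m(0)=0$, then $\E$ is a single Jordan curve surrounding the origin;
\item[(b)] if $m(0)=1$, then $\E\cup\{0\}$ consists of two Jordan curves meeting only at $0$;
\item[(c)] if $m(0)=2$, then $\E$ is empty.
\end{itemize}
(3) For any $N$, the function $\bt$ is unbounded near every non-isolated point of $\E$.
\newline(4) Among potentials $q\in C_0^\infty(\R^2)$ with $N=2$, the number of connected components of $\E$ is unbounded.
\end{theorem}

The point $k=0$ cannot be left out of (1): we will give radial potentials in $C_0^\infty$ with $\E=\emptyset$ and $N$ any odd number. These are compactly supported counterparts of the rational potentials of Taimanov and Tsarev \cite{TT}, whose CGO solutions are singular only at $k=0$. Part (4) shows that no bound on the number of components in terms of $N$ survives beyond (2). For the family \eqref{eq:family} we obtain the following.

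\begin{corollary}\label{cor:family}
Let $q_0$ and $w$ be as in \eqref{eq:family}, not necessarily radial. The exceptional set of $q_\lambda$ is empty for all $\lambda\ge0$, and nonempty for all $\lambda<0$ outside a discrete set. The threshold $\lambda_*=\inf\{\lambda:N(q_\lambda)\le1\}$ is negative, and for all $\lambda_*<\lambda<0$ the exceptional set is one analytic Jordan curve about the origin, on which $|\bt|$ blows up.
\end{corollary}

The proofs rest on three observations. First, a nonzero $h\in X(k)$ has more nodal lines on the side where it decays than on the side where it grows. Some nodal domains are therefore trapped, and Courant's argument, as used by Cheng \cite{Cheng} for eigenfunctions, bounds their number by $N$. Second, if $m\equiv0$, the argument principle in $k$ shows that the CGO solutions have no zeros, and this forces $H\geq0$. Third, if $q$ has a mirror symmetry, then along one ray in the $k$-plane the CGO integral operator becomes self-adjoint and monotone after multiplication by the reflection. Exceptional points on that ray are then counted by a spectral flow.

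In \S\ref{sec:prelim} we set up the integral equation and study it near $k=0$. General potentials are treated in \S\ref{sec:general} and radial ones in \S\ref{sec:radial}. The examples are in \S\ref{sec:examples}. Two variational lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\noindent
We assume $q\neq0$. Solutions of $Hh=0$ are $C^1$, and a solution which vanishes on an open set is zero \cite[\S XIII.13]{RS}. We use the quadratic form
\[
\fq(g)=\int\left(|\nabla g|^2+qg^2\right)dz\quad\text{on}\quad
\cD=\{g\in H^1_{\rm loc}(\R^2;\R):\nabla g\in L^2\}.
\]
Give $\cD$ the norm $(\|\nabla g\|_2^2+\|g\|^2_{L^2(B)})^{1/2}$, where $B$ is a disc containing $\operatorname{supp}q$. Truncation and logarithmic cutoffs show that $C_0^\infty$ is dense in $\cD$. Hence $N$ is the largest dimension of a subspace of $\cD$ on which $\fq$ is negative definite. It is finite, since $\fq$ is a compact perturbation of the squared norm.

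A nodal domain $\Omega$ of a real solution $h$, that is, a component of $\{h\ne0\}$, will be called \emph{admissible} if $h1_\Omega\in\cD$ and $\fq(h1_\Omega)=0$. Testing the equation against cutoffs of $h1_\Omega$ shows that $\Omega$ is admissible if $h,\nabla h\in L^2(\Omega)$. It is also admissible if $h$ is bounded on $\R^2$, since then $\nabla h=\cO(|z|^{-2})$.

\begin{lemma}\label{lem:courant}
If a real solution of $Hh=0$ has $d$ admissible nodal domains and at least one further nodal domain, then $d\le N$.
\end{lemma}

In terms of the exponential integral, Faddeev's Green's function for $k\neq0$ is $G_k(z)=\frac1{2\pi}\re E_1(-ikz)$. The classical expansions of $E_1$ give
\begin{equation}\label{eq:Gsmall}
G_k=G_0+\ell+R_k,\qquad
R_k(z)=-\frac1{2\pi}\re\sum_{n\ge1}\frac{(ikz)^n}{n\,n!},
\end{equation}
where $G_0=-\frac1{2\pi}\log|z|$, $\ell=\ell(k)=-\frac1{2\pi}(\log|k|+\gamma)$, and $\gamma$ is Euler's constant. They also give
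\begin{equation}\label{eq:Glarge}
G_k(z)=-\frac1{2\pi}\re\frac{e^{ikz}}{ikz}+\cO\left(\frac{|e^{ikz}|}{|kz|^{2}}\right),
\qquad |G_k(z)|\le C\frac{|e^{ikz}|}{|kz|^{1/2}} .
\end{equation}
An entire harmonic function $g$ with $e^{-ikz}g\to0$ vanishes, because the Fourier transform of $e^{-ikz}g$ is supported at two points. So the elements of $X(k)$ are the real solutions of $h=-G_k*(qh)$, and $\psi=e^{ikz}-G_k*(q\psi)$.

Put $v=|q|^{1/2}$, $U=\operatorname{sgn}q$ and $e_k=ve^{ikz}$. We work in the real Hilbert space $\mathcal H=L^2(\{q\ne0\})$. Its inner product $\langle f,g\rangle=\int fg$ is extended \emph{bilinearly} to complex functions, and $f\otimes g$ denotes the operator $\langle g,\cdot\,\rangle f$. Let
\[
A(k)=U+vG_kv,\qquad D(k)=\det\nolimits_2\left(UA(k)\right),
\]
where $G_k$ acts by convolution and $\det_2$ is the regularized determinant \cite[Ch.~9]{Simon}. The map $h\mapsto Uvh$ identifies $X(k)$ with $\ker A(k)$, and the transpose of $A(k)$ is $A(-k)$. Off $\E\cup\{0\}$ we have
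\begin{equation}\label{eq:psi}
\psi=e^{ikz}-G_k*\left(vA(k)^{-1}e_k\right),\qquad
\bt(k)=\langle\overline{e_{-k}},A(k)^{-1}e_k\rangle .
\end{equation}
The function $D$ is real-valued and real-analytic on $\C\setminus\{0\}$, with zero set $\E$. By \eqref{eq:Glarge}, conjugation with $|e^{ikz}|$ turns $vG_kv$ into an operator of norm $\cO(|k|^{-1/2})$. Hence
\begin{equation}\label{eq:largek}
U+s\,vG_kv\ \text{ is invertible for all }s\in[0,1]\text{ and }|k|\ge C(q).
\end{equation}
In the same way, $e^{-ikz}\psi(z,k)\to1$ as $|k|\to\infty$.

The next identities are standard in the $\dbar$-method \cite{HN,GN88,Nachman}. We derive them in order to fix the constants.

\begin{lemma}\label{lem:dbar}
Let $a(k)=\langle e_{-k},A(k)^{-1}e_k\rangle$. Off $\E\cup\{0\}$,
\[
\dbar_k\psi=\frac{\bt}{4\pi\overline k}\,\overline\psi,\qquad
\dbar_ka=\frac{|\bt|^2}{4\pi\overline k},\qquad
\Delta_k\log|D|=-\frac{|\bt|^2}{4\pi^2|k|^2}.
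\]
\end{lemma}

\begin{proof}
By \eqref{eq:Gsmall}, $\partial_kG_k=-e^{ikz}/(4\pi k)$, and $G_k$ is real. Therefore
\begin{equation}\label{eq:dA}
\partial_kA=-\frac{e_k\otimes e_{-k}}{4\pi k},\qquad
\dbar_kA=-\frac{\overline{e_k}\otimes\overline{e_{-k}}}{4\pi\overline k}.
\end{equation}
The first two identities follow by differentiating the integral equation for $\psi$ and the definition of $a$. Finally,
$\partial_k\log|D|=\operatorname{tr}\left((A^{-1}-U)\partial_kA\right)=-(a-\int q)/(4\pi k)$, to which we apply $4\dbar_k$.
\end{proof}

As $k\to0$ we have $\ell\to+\infty$ and $A(k)=A_0(\ell)+\cO(|k|)$, where
\[
A_0(\ell)=U+K(\ell),\qquad K(\ell)=vG_0v+\ell\,v\otimes v .
\]
We need the following form of the Birman--Schwinger principle.

\begin{lemma}\label{lem:BS}
For large $\ell$ we have $K(\ell)\ge0$. The nonzero eigenvalues of $UK(\ell)$ are real and semisimple, and exactly $N$ of them are less than $-1$. If $q$ is even in $y$, the corresponding count holds separately for functions even in $y$ and for functions odd in $y$.
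\end{lemma}

Let $\cZ=\{Uvh:h\in X(0)\}$. A function $h$ lies in $X(0)$ exactly when $h=-G_0*(qh)$ and $\int qh=0$. Thus
\begin{equation}\label{eq:Z}
\cZ=\ker A_0(\ell)\cap v^\perp\qquad\text{for every }\ell .
\end{equation}
A subscript $\perp$ will denote compression to $\cZ^\perp$.

\begin{lemma}\label{lem:small}
There is an $\ell_0$ such that $\widetilde A(k)=(A_0(\ell_0)+vR_kv)_\perp$ is invertible near $k=0$. Put
\[
\tau(k)=\langle v,\widetilde A(k)^{-1}v\rangle,\qquad\delta(k)=1+(\ell-\ell_0)\tau(k).
\]
For small $k\ne0$ we have $\delta(k)\neq0$, the operators $A(k)_\perp$ and $A_0(\ell)_\perp$ have inverses of norm $\cO(\ell)$, and $\langle v,A(k)_\perp^{-1}v\rangle=\tau/\delta\to0$ as $k\to0$.

If $m(0)=0$, then $\delta(k)\psi(\cdot,k)$ converges locally uniformly as $k\to0$ to a real solution of $Hu=0$ satisfying
\begin{equation}\label{eq:u}
u(z)=1+\tau(0)\left(\tfrac1{2\pi}\log|z|-\ell_0\right)+o(1)\qquad\text{as }|z|\to\infty .
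\end{equation}
\end{lemma}

\begin{proof}
If nonzero vectors $f_1,f_2\in\cZ^\perp$ satisfy $A_0(\ell_i)f_i=0$, then self-adjointness gives $(\ell_1-\ell_2)\langle v,f_1\rangle\langle v,f_2\rangle=0$, so $\ell_1=\ell_2$ by \eqref{eq:Z}. Hence every $\ell_0$, with at most one exception, will do.

We have $\tau(k)=\tau(0)+\cO(|k|)$. So $|\delta|$ is comparable to $\ell$ if $\tau(0)\ne0$, and $\delta\to1$ otherwise. Since $A(k)_\perp=\widetilde A(k)+(\ell-\ell_0)v\otimes v$,
\[
A(k)_\perp^{-1}=\widetilde A^{-1}-\frac{\ell-\ell_0}{\delta}\widetilde A^{-1}(v\otimes v)\widetilde A^{-1},
\qquad A(k)_\perp^{-1}v=\frac{\widetilde A^{-1}v}{\delta}.
\]
This proves the claims about $A(k)_\perp$, and $A_0(\ell)_\perp$ differs from it by $\cO(|k|)$. If $m(0)=0$, then \eqref{eq:psi} and $e_k=v+\cO(|k|)$ give
\[
\delta\psi=1-(G_0+\ell_0+R_k)*\left(v\widetilde A(k)^{-1}v\right)+\cO(|k|\ell^3)
\]
on bounded sets. The limit is $u=1-(G_0+\ell_0)*(v\widetilde A(0)^{-1}v)$.
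\end{proof}

\begin{remark}
If $Hu=0$ has no nonzero bounded solution, then $\tau(0)\neq0$ by \eqref{eq:u}, and so
\[
\bt(k)=\frac{\tau}{\delta}+\cO(|k|\ell)=-\frac{2\pi}{\log|k|}+\cO\left((\log|k|)^{-2}\right).
\]
The leading term found in \cite{MPS,Music} is therefore valid for any number of bound states.
\end{remark}

\section{Exceptional Sets of General Potentials}\label{sec:general}

\noindent
Let $k\ne0$ and $0\ne h\in X(k)$. Since $\partial_zG_k=-e^{ikz}/(4\pi z)$, for large $|z|$ we have
\begin{equation}\label{eq:phi}
2\partial_zh=e^{ikz}\varphi(z),\qquad
\varphi(z)=\frac1{2\pi}\int\frac{e^{-ikz'}q(z')h(z')}{z-z'}\,dz' .
\end{equation}
The function $\varphi$ is holomorphic and vanishes at infinity. It is not identically zero, for otherwise $h$ would be constant, hence zero, near infinity. We call the order $j\geq1$ of this zero the \emph{order} of $h$. Equivalently,
\begin{equation}\label{eq:order}
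p\mapsto\langle e_{-p},Uvh\rangle\ \text{ vanishes to order exactly $j-1$ at }p=k .
\end{equation}
The order is visible in the asymptotics
\begin{equation}\label{eq:hasy}
h(z)=\re\frac{e^{ikz}\varphi(z)}{ik}+\cO\left(|e^{ikz}|\,|z|^{-j-1}\right).
\end{equation}
To check this, rotate and dilate so that $ik=1$. Integrate $dh=\re(e^z\varphi\,dz)$ by parts along the ray from $z$ in the direction $e^{\pm3\pi i/4}$, where $\pm y\geq0$. This ray stays at distance at least $|z|/\sqrt2$ from the origin, and $h\to0$ along it.

In these coordinates we call a nodal domain \emph{trapped} if it lies in a half-strip $\{x\le C,\ |y|\le C\}$. Trapped domains are admissible by \eqref{eq:phi} and \eqref{eq:hasy}.

\begin{lemma}\label{lem:nodal}
If $k\neq0$ and $h\in X(k)$ has order $j$, then $j\le N$. If $N=1$, then $m(k)\le1$ for all $k\neq0$.
\end{lemma}

\begin{proof}
Take $ik=1$, write $\varphi\sim bz^{-j}$, and put $\Theta=y-j\arg z+\arg b$. Then
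\[
h=|b|e^x|z|^{-j}(\cos\Theta+\varepsilon_1),\qquad
\partial_yh=-|b|e^x|z|^{-j}(\sin\Theta+\varepsilon_2).
\]
Choose $L$ so that $|\varepsilon_1|,|\varepsilon_2|<\frac12$ and $\partial_y\Theta>\frac12$ for $|z|\ge L$. Choose level curves $\Gamma_+\subset\{y>L\}$ and $\Gamma_-\subset\{y<-L\}$ on which $\Theta\in\pi\mathbb Z$. They are graphs of bounded functions of $x\in\R$, and $h$ has no zeros on them. Let $\Sigma$ be the closed region between them with $x\le L$, and let $I$ be its right side.

Suppose that $\Theta$ increases by $n\pi$ as we go up $I$. Between consecutive points of $I$ with $\Theta\in\pi\mathbb Z$ the function $h$ changes sign, and $\partial_yh$ has one fixed sign at its zeros. So $h$ has exactly $n$ zeros on $I$. A circuit around the origin changes $\Theta$ by $-2\pi j$. Hence $\Theta$ increases by $(n+2j)\pi$ as we go up the segment $\Sigma\cap\{x=-L\}$. The region $\Sigma\cap\{x\le-L\}$ therefore contains $n+2j+1$ level curves with $\Theta\in\pi\mathbb Z$, which we call tails. They run to $x=-\infty$, and the signs of $h$ on them alternate.

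Let $d$ be the number of components of $\Sigma\cap\{h\ne0\}$ which contain a tail and miss $I$. They also miss $\Gamma_\pm$, so they are trapped nodal domains. We claim that $d\ge j$. Cut $\Sigma$ off at $x=-L'$, with $L'$ so large that all connections in $\Sigma\cap\{h\neq0\}$ between tails, or from a tail to $I$, can be made in what is left. This is a closed topological disc, in which two paths joining interlaced pairs of boundary points must meet.

List the tails in order. Among the trapped components still on the list, take one whose first and last tails are closest in the original order. Any listed tail between these two belongs to the same component, since otherwise it would belong to a trapped component of smaller span. Deleting the tails of this component thus removes a consecutive block of one sign, and lowers the number of sign changes by at most two. After $d$ such steps at least $n+2j-2d$ sign changes remain, and every remaining tail is joined to $I$ by a path in $\{h\ne0\}$. Paths of opposite sign are disjoint, so they reach $I$ in the order in which they start. Hence $n+2j-2d\le n$, as claimed. Since the domain containing $\Gamma_+$ is not trapped, Lemma \ref{lem:courant} gives $j\le d\le N$.

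Now let $N=1$. Every $h$ in the unit sphere of $X(k)$ has order one and exactly one trapped domain. Let $P_\pm$ be the set of those $h$ for which $\pm h>0$ on that domain. These sets partition the sphere, and $P_-=-P_+$. We show that they are closed. The sphere is then disconnected, so that $m(k)\le1$.

By compactness $|b|$ is bounded below on the sphere, and so $L$ and a half-strip containing $\Sigma$ can be chosen uniformly. Let $h_n\in P_+$ converge to $h$. The trapped domain of $h_n$ contains the starting point $p_n$ of a tail, and $h_n(p_n)\ge c>0$. Along a subsequence $p_n\to p$, with $h(p)>0$. Any compact path from $p$ in $\{h>0\}$ lies in the trapped domain of $h_n$ for large $n$, hence in the fixed half-strip. So $h\in P_+$.
\end{proof}

\begin{lemma}\label{lem:iff}
$N=0$ if and only if $m(k)=0$ for all $k\in\C$.
\end{lemma}

\begin{proof}
Let $N=0$. Lemma \ref{lem:nodal} gives $\E=\emptyset$, which recovers Music's theorem for our potentials. A nonzero $h\in X(0)$ has mean zero on large circles and so changes sign. Lemma \ref{lem:courant} rules this out.

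Conversely, let $m\equiv0$, and let $u$ and $\delta$ be as in Lemma \ref{lem:small}. We first show that $\psi$ has no zeros. For fixed $z$, Lemma \ref{lem:dbar} shows that $\mu(k)=e^{-ikz}\psi(z,k)$ satisfies $|\dbar_k\mu|\le C|\mu|$ locally in $\C\setminus\{0\}$. By the similarity principle \cite{Vekua}, $\mu$ is locally a holomorphic function times a continuous nonvanishing one. Its zeros are thus isolated and have positive index. On large circles $\mu$ has winding number zero, since $\mu\to1$. If $u(z)\ne0$ the same holds on small circles, since $\delta$ is real and $\delta\mu\to u(z)$. So $\psi(z,\cdot)$ has no zeros when $u(z)\neq0$. Such $z$ are dense, and a zero of positive index persists when $z$ is varied. Hence $\psi(z,k)\ne0$ for all $z$ and all $k\ne0$.

By \eqref{eq:u} there is a sign $\sigma$ with $\sigma u>0$ on every large circle $|z|=R$. Fix $R$, and take $k$ so small that $\re(\sigma\delta\psi)>0$ on this circle. Write $\sigma\delta\psi=\rho e^{i\vartheta}$ with $\rho>0$ and $\vartheta\in C^1(\R^2)$, choosing the branch with $|\vartheta|<\pi/2$ on the circle. Since $q$ is real, $\nabla\cdot(\rho^2\nabla\vartheta)=0$. By the maximum principle, $|\vartheta|<\pi/2$ in the disc. Thus $\rho\cos\vartheta$ is a positive solution there, and so $\fq\ge0$ on test functions supported in the disc. As $R$ is arbitrarily large, $N=0$.
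\end{proof}

We turn to the case of one bound state.

\begin{lemma}\label{lem:local}
Let $N=1$ and $k_0\in\E$. Near $k_0$, the set $\E$ is the zero set of a real-analytic function $\chi$ with $\nabla\chi(k_0)\ne0$. The functions $D/\chi$ and $\chi\bt$ extend analytically and do not vanish at $k_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nodal}, $\ker A(k_0)$ and $\ker A(-k_0)$ are spanned by unit vectors $f$ and $f^*$ coming from solutions of order one. By \eqref{eq:order}, the numbers $\alpha=\langle e_{-k_0},f\rangle$ and $\beta=\langle e_{k_0},f^*\rangle$ are nonzero. Near $k_0$ we can invert the bordered operator on $\mathcal H\oplus\R$:
\begin{equation}\label{eq:border}
\begin{pmatrix}A(k)&f^*\\ \langle f,\cdot\,\rangle&0\end{pmatrix}^{-1}
=\begin{pmatrix}Y(k)&F(k)\\ \langle F^*(k),\cdot\,\rangle&-\chi(k)\end{pmatrix}.
\end{equation}
The entries are real-analytic, with $F(k_0)=f$ and $F^*(k_0)=f^*$. By Schur's formulas, $D$ is a nonvanishing multiple of $\chi$, and $A^{-1}=Y+\chi^{-1}F\otimes F^*$. So $\chi\bt=\overline\alpha\beta$ at $k_0$. Differentiating \eqref{eq:border} and using \eqref{eq:dA}, we find
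\begin{equation}\label{eq:dchi}
\partial_k\chi=\langle F^*,(\partial_kA)F\rangle=-\frac{\langle F^*,e_k\rangle\langle e_{-k},F\rangle}{4\pi k},
\end{equation}
which equals $-\alpha\beta/(4\pi k_0)\neq0$ at $k_0$.
\end{proof}

Write $\E_s$ for the exceptional set of $sq$. Replacing $A(k)$ by $U+s\,vG_kv$ in \eqref{eq:border} makes $\chi$ analytic in $s$ as well. Compact pieces of the exceptional curve therefore move smoothly with $s$. Note also that $N(sq)$ is nondecreasing and lower semicontinuous in $s\geq0$.

\begin{lemma}\label{lem:homotopy}
Let $N=1$, and let $s_0\in[0,1)$ be the largest $s$ with $N(sq)=0$. For $s_0<s<1$, the equation $(-\Delta+sq)u=0$ has no nonzero bounded solution, and $\E_s$ is a single Jordan curve surrounding the origin.
\end{lemma}

\begin{proof}
A nonzero solution which does not change sign has no zeros, by Harnack's inequality, and would give $N(sq)=0$. If a bounded solution changed sign, the form of $sq$ would vanish on the span of its positive and negative parts. On that plane $\fq(g)=(1-s^{-1})\|\nabla g\|_2^2$ would be negative definite, contrary to $N=1$. This proves the first claim.

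Fix $s_1\in[s_0,1)$. By the first claim and Lemma \ref{lem:iff}, $m(0)=0$ for $s_1q$. So we can choose $\ell_0$ with $U+s_1K(\ell_0)$ invertible. As in Lemma \ref{lem:small}, for $(k,s)$ near $(0,s_1)$ we have $k\in\E_s$ if and only if
\begin{equation}\label{eq:near0}
\tau(k,s)+\frac1{\ell(k)-\ell_0}=0,\qquad
\tau(k,s)=s\left\langle v,(U+sK(\ell_0)+s\,vR_kv)^{-1}v\right\rangle ,
\end{equation}
and $\tau$ is real-analytic near $(0,s_1)$.

If $s_1>s_0$, then $\tau(0,s_1)\ne0$ by \eqref{eq:u} and the first claim, so $\E_s$ stays away from the origin for $s$ near $s_1$. With \eqref{eq:largek} and Lemma \ref{lem:local}, this shows that the projection of the surface $\{(k,s):s_0<s<1,\ k\in\E_s\}$ to $(s_0,1)$ is a proper submersion. Its fibers are therefore compact one-dimensional manifolds, isotopic in $\C\setminus\{0\}$. They are nonempty by Lemma \ref{lem:iff}.

Now take $s_1=s_0$. The radial derivative of the left side of the equation in \eqref{eq:near0} is $\cO(1)+(2\pi|k|)^{-1}(\ell-\ell_0)^{-2}$. It is positive for $0<|k|<\varepsilon$, with $\varepsilon$ independent of $s$ near $s_0$. Since $\E_{s_0}$ is empty, compactness gives $\E_s\subset\{|k|<\varepsilon\}$ for $s$ close to $s_0$. Then $\arg k$ is injective on $\E_s$. A closed curve on which $\arg k$ is injective meets every ray from the origin and winds once about it. So $\E_s$ is exactly one such curve.
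\end{proof}

\begin{lemma}\label{lem:origin}
Let $N=1$. Then $m(0)\le2$. If $m(0)=1$, the part of $\E$ in a small disc about $0$ consists of four disjoint arcs running from $0$ to the boundary. If $m(0)=2$, then $D(k)>0$ for small $k\neq0$.
\end{lemma}

\begin{proof}
For $f=Uvh\in\cZ$ put $p(f)=\int zvf\,dz$, so that $h=-\frac1{2\pi}\re(p(f)/z)+\cO(|z|^{-2})$. Suppose that $p(f)=0$ and $h\ne0$. The leading term of $h$ is then $\re(bz^{-n})$ with $n\ge2$, and near infinity there are four rays on which the signs of $h$ alternate. The two interlaced pairs cannot both be connected in $\{h\ne0\}$. So $h$ has at least three nodal domains, contrary to Lemma \ref{lem:courant}. Hence $p:\cZ\to\C$ is injective and $m(0)\le2$.

Let $S(k)$ be the Schur complement of $A(k)_\perp$ in $A(k)$, an operator on $\cZ$. For $f\in\cZ$ we have $A(\pm k)f=vR_{\pm k}vf$. By \eqref{eq:Gsmall} and $\langle v,f\rangle=0$, this is an $\cO(|k|)$ multiple of $v$ plus a vector of norm $\cO(|k|^2)$. Lemma \ref{lem:small} then gives, for $f,f'\in\cZ$,
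\begin{equation}\label{eq:schur0}
\langle f',S(k)f\rangle=\langle f',vR_kvf\rangle+o(|k|^2)
=-\frac1{4\pi}\re\left(k^2p(f)p(f')\right)+o(|k|^2).
\end{equation}
This formula may be differentiated in $\arg k$. Indeed, the derivative of $vR_{\pm k}vf$ has the same form as before, and that of $A(k)_\perp^{-1}$ is $\cO(|k|\ell^2)$. If $m(0)=1$, it follows that $S$ has exactly four zeros, all simple, on each small circle. They form the four arcs.

If $m(0)=2$, then $p$ is onto and $\det S(k)<0$ for small $k\neq0$. Fix such a $k$, and compare $A(k)$ with $A'=U+sK(\ell)$, where $s<1$ is close to $1$. By Schur's formula, $D(k)$ has the sign of
\[
\det\nolimits_2\left(U(A(k)_\perp\oplus I)\right)\cdot\det S(k),
\]
and likewise for $A'$. The first factors have the same sign, because $A(k)_\perp$ and $A'_\perp$ are both joined to $A_0(\ell)_\perp$ by segments of invertible operators. The Schur complement for $A'$ is $s-1$ times the compression of $K(\ell)$ to $\cZ$, up to $\cO((s-1)^2)$. That compression is positive definite, since $K(\ell)\ge0$ and $K(\ell)f=-Uf$ on $\cZ$. So this $2\times2$ complement has positive determinant. By Lemma \ref{lem:BS} with $N=1$, $\det_2(UA')<0$. Therefore $D(k)>0$.
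\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, parts (1)--(3)]
Part (1) is Lemma \ref{lem:iff}. The assertions of (2) preceding (a) are in Lemmas \ref{lem:nodal}, \ref{lem:local} and \ref{lem:origin}.

Suppose that $N=1$ and that $\E$ has a compact component $\Gamma$. For $s$ slightly less than $1$ it deforms into a closed curve in $\E_s$, which is all of $\E_s$ by Lemma \ref{lem:homotopy}. Any point of $\E\setminus\Gamma$ would give further points of $\E_s$. Hence $\E=\Gamma$, and $\Gamma$ surrounds the origin. Since $D>0$ near infinity by \eqref{eq:largek}, and $D$ changes sign across $\Gamma$, we then have $D<0$ near $0$.

If $m(0)=0$, then $\E$ is nonempty by (1) and compact by Lemma \ref{lem:small}, which gives (a). If $m(0)\geq1$, Lemma \ref{lem:origin} shows that there is no compact component. Every component is then an arc with both ends at the origin. There are four such ends if $m(0)=1$ and none if $m(0)=2$. This proves (b) and (c).

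For (3), suppose that $\bt$ is bounded near $k_0\in\E$. By Lemma \ref{lem:dbar}, for large $C$ the function $\log|D|+C|k|^2$ is subharmonic off $\E$ near $k_0$. It tends to $-\infty$ on $\E$, and so it is subharmonic in a full neighborhood of $k_0$. There $\E$ is polar, and contains no arc. A real-analytic set containing no arc is discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Let $\fq_\lambda$ be the form of $q_\lambda$. It is nonnegative for $\lambda\ge0$, while $\fq_\lambda(\psi_0)=\lambda\int w\psi_0^2<0$ for $\lambda<0$. The null space of $\fq_0$ in $\cD$ consists of the bounded solutions. It is $\R\psi_0$, since $m(0)=0$ for $q_0$. So $\fq_0$ is coercive on a subspace of codimension one, and $\lambda_*<0$.

Suppose that $0\ne h\in X(0)$ for $q_\lambda$. Adjoin $h$ to a maximal negative subspace of $\fq_\lambda$. Since $\int wh^2>0$, every $\fq_{\lambda'}$ with $\lambda'<\lambda$ is negative definite on the result, and $N(q_{\lambda'})>N(q_\lambda)$. Such $\lambda$ therefore form a discrete set which misses $(\lambda_*,0)$. Now apply Theorem \ref{thm:general}(1) and (2).
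\end{proof}

\section{Counting Exceptional Circles}\label{sec:radial}

\noindent
The count needs only one mirror symmetry. Suppose that $q(\overline z)=q(z)$. Let $N_{\rm ev}$ and $N_{\rm odd}$ be the numbers of negative eigenvalues of $H$ on functions even and odd in $y$, and let $m_{\rm odd}(0)$ be the dimension of the odd part of $X(0)$.

Put $(Jf)(z)=f(\overline z)$, and for real $k>0$ set
\[
T(k)=JA(k),\qquad c_k^+=ve^{ky}\cos kx,\qquad c_k^-=ve^{ky}\sin kx .
\]
For such $k$ we have $G_k(-\overline z)=G_k(z)$. So the kernel $G_k(\overline z-z')$ is symmetric, and $T(k)$ is self-adjoint. Moreover $Je_k=\overline{e_{-k}}=c_k^++ic_k^-$, and \eqref{eq:dA} gives
\begin{equation}\label{eq:monotone}
T'(k)=-\frac1{2\pi k}\left(c_k^+\otimes c_k^++c_k^-\otimes c_k^-\right)\le0 .
\end{equation}

\begin{proposition}\label{prop:mirror}
If $q(\overline z)=q(z)$, then
\[
\sum_{k>0}m(k)=N_{\rm ev}-N_{\rm odd}-m_{\rm odd}(0).
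\]
\end{proposition}

\begin{proof}
Consider self-adjoint compact perturbations $T$ of the involution $JU$. Their spectrum in $(-1,1)$ is discrete. If $\mu\in(-1,1)$ is not an eigenvalue of $T$, let $\sfl_\mu(T)$ be the net number of eigenvalues which cross $\mu$ upward along a path of such operators from $JU$ to $T$. Spectral flow is invariant under homotopies with fixed ends \cite{Phillips}, and these operators form an affine space. So the choice of path is immaterial.

By \eqref{eq:largek}, $\sfl_0(T(k))=0$ for large $k$. The eigenvalues of $T(k)$ in $(-1,1)$ lie on analytic branches, which are nonincreasing by \eqref{eq:monotone}. None vanishes on an interval, because the zeros of $D$ on $(0,\infty)$ are isolated. Hence, for $\varepsilon>0$ not in $\E$,
\begin{equation}\label{eq:sf}
\sum_{k>\varepsilon}m(k)=\sfl_0(T(\varepsilon)).
\end{equation}

We have $T(k)=T_0(\ell)+\cO(k)$, where $T_0(\ell)=JA_0(\ell)=JA_0(0)+\ell\,v\otimes v$. Choose $\eta\in(0,1)$ so that the compression of $JA_0(0)$ to $v^\perp$ has no spectrum in $(0,\eta]$. For each $\mu\in(0,\eta]$, the block form relative to $v^\perp\oplus\R v$ shows that $(T_0(\ell)-\mu)^{-1}$ exists and stays bounded as $\ell\to\infty$. So each such $\mu$ has a neighborhood which, for small $k$, contains no spectrum of $T_0(\ell(k))$ or of $T(k)$.

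Fix $k_1$ so that $\eta$ is in the spectrum of neither operator for $k\le k_1$. Suppose that $T(k)$ had an eigenvalue in $[0,\eta)$ for some $k\le k_1$. As $k$ decreases to $0$, this eigenvalue would increase, become positive, and stay below $\eta$. It would converge to a point of $(0,\eta]$, which we have just excluded. Thus $T(k)$ has no spectrum in $[0,\eta]$ for $k\le k_1$. By the same argument $T_0(\ell(k))$ has none in $(0,\eta]$. For small $\varepsilon$ and $\ell=\ell(\varepsilon)$, formula \eqref{eq:sf} becomes
\[
\sum_{k>0}m(k)=\sfl_\eta(T(\varepsilon))=\sfl_\eta(T_0(\ell))=\lim_{\mu\downarrow0}\sfl_\mu(T_0(\ell)).
\]

We compute the last number along the path $J(U+sK(\ell))$, $0\le s\le1$, using Lemma \ref{lem:BS}. On even functions $J=1$ and the eigenvalues increase. Those which cross a small positive level are those which vanish at some $s\in(0,1)$, and there are $N_{\rm ev}$ of them. On odd functions $J=-1$ and the eigenvalues decrease. Those which cross a small positive level are those which vanish at some $s\in(0,1]$. There are $N_{\rm odd}$ of them with $s<1$. There are $m_{\rm odd}(0)$ with $s=1$, by \eqref{eq:Z}, since odd functions are orthogonal to $v$.
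\end{proof}

Now let $q$ be radial. Rotating $z$ shows that $m$, $a$ and $\bt$ depend only on $|k|$. For $k>0$ the operator $T(k)$ also preserves the spaces $\mathcal H_+$ and $\mathcal H_-$ of functions even and odd in $x$, and $c_k^\pm\in\mathcal H_\pm$. Accordingly $D=D_+D_-$, and
\begin{equation}\label{eq:apm}
a=a_++a_-,\qquad\bt=a_+-a_-,\qquad a_\pm=\langle c_k^\pm,T(k)^{-1}c_k^\pm\rangle .
\end{equation}
In particular $\bt$ is real. Fix an exceptional radius $r$. Let $\mathcal J_\pm$ be the set of orders of the nonzero elements of $X(r)$ which are even, respectively odd, in $x$.

\begin{lemma}\label{lem:det}
We have $|\mathcal J_+|+|\mathcal J_-|=m(r)$, and $D_\pm$ vanishes at $r$ to order
\[
n_\pm=\sum_{j\in\mathcal J_\pm}(2j-1).
\]
\end{lemma}

\begin{proof}
Work in $\mathcal H_\pm$. For $f=Uvh\in\ker T(r)$, by \eqref{eq:order}, the real function $p\mapsto\langle c_p^\pm,f\rangle$ vanishes at $r$ to order $j-1$, where $j$ is the order of $h$. By elimination, the kernel has a basis $f_j$, $j\in\mathcal J_\pm$, with $\langle c_p^\pm,f_j\rangle\sim(p-r)^{j-1}$. This gives the first claim.

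For $k>r$ let $P=T(r)-T(k)\ge0$. By \eqref{eq:monotone},
\[
\langle f_i,Pf_j\rangle\sim\frac{(k-r)^{i+j-1}}{2\pi r\,(i+j-1)}\qquad\text{as }k\downarrow r .
\]
The Hilbert matrix is positive definite, so the determinant of this matrix is comparable to $(k-r)^{n_\pm}$. The Schur complement of $T(k)$ on $\ker T(r)$ has quadratic form $-\langle f,Pf\rangle+\cO(\|Pf\|^2)$. Since $\|Pf\|^2\le\|P\|\langle f,Pf\rangle$ and $\|P\|\to0$, its determinant has the same order of vanishing, and hence so has $D_\pm$.
\end{proof}

That residues at contour poles are constrained by the $\dbar$-equation is known from the local theory in \cite{GN88,GN15}. The next lemma identifies the residue with the multiplicity.

\begin{lemma}\label{lem:residue}
As $k\to r$ along the real axis, $\bt(k)=\pm2\pi r\,m(r)/(k-r)+\cO(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone} and the formula for the derivative of $\det_2$, the function $D_\pm'/D_\pm+a_\pm/(2\pi k)$ is analytic at $r$. Hence
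\begin{equation}\label{eq:poles}
a_\pm=-\frac{2\pi r\,n_\pm}{k-r}+\text{an analytic function}.
\end{equation}
Since $a$ is radial, the second identity of Lemma \ref{lem:dbar} reads $2\pi k\,a'=\bt^2$. Comparing double poles by means of \eqref{eq:apm} and \eqref{eq:poles}, we get
\begin{equation}\label{eq:triangular}
n_++n_-=(n_+-n_-)^2 .
\end{equation}

Let $h\in X(r)$ have order $j\ge2$. Its angular derivative $\partial_\theta h=\re(2iz\,\partial_zh)$ is again a solution. By \eqref{eq:phi} and \eqref{eq:hasy}, it lies in $X(r)$ and has order $j-1$. Since $\partial_\theta$ reverses parity in $x$, if $j\in\mathcal J_\pm$ and $j\geq2$ then $j-1\in\mathcal J_\mp$. The pairs $(j,\pm)$ with $j\in\mathcal J_\pm$ therefore fill initial segments of the two sequences
\[
(1,+),(2,-),(3,+),\dots\qquad\text{and}\qquad(1,-),(2,+),(3,-),\dots .
\]
Let $M_1,M_2\ge0$ be their lengths. By Lemma \ref{lem:det}, $m(r)=M_1+M_2$ and
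\[
n_++n_-=M_1^2+M_2^2,\qquad n_+-n_-=(-1)^{M_1-1}M_1-(-1)^{M_2-1}M_2 .
\]
Now \eqref{eq:triangular} forces $M_1M_2=0$. Hence $|n_+-n_-|=m(r)$, and the lemma follows from \eqref{eq:apm} and \eqref{eq:poles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
The angular modes $\cos n\theta$ and $\sin n\theta$, $n\ge1$, obey the same radial equation. So $N_{\rm ev}-N_{\rm odd}=N_{\rm rad}$. No nonzero radial solution decays at infinity, so $m_{\rm odd}(0)=m(0)/2$. Proposition \ref{prop:mirror} now gives \eqref{eq:count}, and with it the finiteness of the number of circles. Analyticity of $\bt$ follows from \eqref{eq:psi}, and \eqref{eq:residue} is Lemma \ref{lem:residue}.
\end{proof}

\begin{remark}\label{rem:line}
In the variable $\xi=\log|z|$, the equation for the $n$th angular mode is $\mathcal Lg=-n^2g$, where $\mathcal L=-d^2/d\xi^2+e^{2\xi}q(e^\xi)$ acts on the line. The operator $\mathcal L$ has $N_{\rm rad}$ negative eigenvalues $-\nu_j^2$, with $\nu_j>0$, and $m(0)/2$ of the $\nu_j$ are integers. So \eqref{eq:count} says that the number of exceptional circles, with multiplicity, is the number of $\nu_j$ which are not integers. By comparison, $N=\sum_j\#\{n\in\mathbb Z:|n|<\nu_j\}$.
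\end{remark}

\section{Examples}\label{sec:examples}

\subsection{First example: bound states but no exceptional circle}

Take a nonzero $\phi\in C_0^\infty((0,1))$ with $0\le\phi\le1$. The operator $-d^2/d\xi^2-\phi$ on the line has a negative eigenvalue $-\nu^2$. It has only one, by Neumann bracketing, since $1<\pi^2$. For $b>0$ put
\[
q(z)=-b^2|z|^{-2}\phi(b\log|z|)\in C_0^\infty(\R^2).
\]
The only negative eigenvalue of $\mathcal L$ is then $-(b\nu)^2$. By Remark \ref{rem:line}, there is exactly one exceptional circle unless $b\nu$ is an integer. If $b\nu=n$ is an integer, then $\E$ is empty although $N=2n-1$.

\subsection{Second example: two distant wells}

Grinevich and R.~G.~Novikov \cite{GN12} plotted exceptional curves of two point scatterers at positive energy, and observed that they need not be nested. We use a smooth version of that configuration.

\begin{proof}[Proof of Theorem \ref{thm:general}, part (4)]
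Let $q_1$ be smooth, radial, nonzero and supported in the unit disc, with $-1\le q_1\le0$. Its form is negative on constants, and the first nonzero Neumann eigenvalue of the disc exceeds $2$. Hence $N(q_1)=N(2q_1)=1$. By Lemma \ref{lem:homotopy} applied to $2q_1$, the exceptional set of $q_1$ is a circle $|k|=r$. Let $v$, $e_k$ and $A(k)$ refer to $q_1$, and let $\chi$ be the function in \eqref{eq:border} for $k_0=r$. We work in a small fixed neighborhood of $r$, where $|\chi|$ is comparable to $\left||k|-r\right|$.

Put $q(z)=q_1(z)+q_1(z+id)$ with $d$ large. Neumann bracketing gives $N(q)\le2$, and two test functions with disjoint supports give $N(q)\ge2$. The operator associated with $q$ is a $2\times2$ block matrix. Its diagonal blocks are $A(k)$, and the others have kernels $v(z)G_k(z-z'\mp id)v(z')$. Conjugation by a diagonal matrix of scalars removes the factors $e^{\pm d\re k}$ from the latter. By \eqref{eq:Glarge} they become
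\[
\mp\frac1{2\pi d}\re\left(k^{-1}e^{\pm i\omega}e_k\otimes e_{-k}\right)+\cO(d^{-2}),\qquad\omega=d\im k .
\]
Border both diagonal blocks as in \eqref{eq:border}, and expand the inverse in powers of the off-diagonal part. Exceptional points are then the zeros of the determinant $W$ of a real $2\times2$ matrix. By \eqref{eq:dchi}, up to $\cO(d^{-2})$ its diagonal entries are $\chi$ and its other entries are $\pm2d^{-1}\re(e^{\pm i\omega}\partial_k\chi)$. Writing $\chi_1,\chi_2$ for the derivatives of $\chi$ in $\re k$ and $\im k$, we obtain
\[
W=\chi^2+d^{-2}\left(\chi_1^2\cos^2\omega-\chi_2^2\sin^2\omega\right)+\cO\left(d^{-3}+|\chi|d^{-2}\right).
\]

There is an $M$, independent of $d$, such that $W>0$ where $\left||k|-r\right|\ge M/d$. On the circle $k=re^{i\theta}$ the vector $\nabla\chi$ is radial and nonzero. Fix a small $\theta_0>0$ with $2M\theta_0<\pi/4$, such that $0<|\chi_2|<|\chi_1|/2$ on the arc $\theta_0\le\theta\le2\theta_0$. Consider the rays through this arc with $dr\sin\theta\in\pi\mathbb Z$. On each of them $\cos^2\omega\ge\frac12$ where $\left||k|-r\right|\le M/d$. So for large $d$ we have $W>0$ along these rays. Between two consecutive rays there is a point of the circle with $\cos\omega=0$, and there $W<0$.

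Thus each polar rectangle bounded by two consecutive rays and by $|k|=r\pm M/d$ contains exceptional points, but has none on its boundary. The number of these rectangles grows linearly with $d$.
\end{proof}

\section{Discussion}

\noindent
Formula \eqref{eq:count} can be evaluated by solving ordinary differential equations. For the well $q=-\kappa^21_{\{|z|<1\}}$, the number $N_{\rm rad}$ exceeds by one the number of zeros of the Bessel function $J_1$ in $(0,\kappa)$. The mode $n\geq1$ has a decaying solution exactly when $J_{n-1}(\kappa)=0$. The first computed example in \cite{MPS} is close to a well of depth $-\lambda$ and radius $0.85$. For that well, as $\lambda$ decreases from $0$, there is one circle until $\lambda\approx-20.3$, except at a single value $\lambda\approx-8.0$ where there is none. At $\lambda\approx-20.3$ the mode $n=2$ has a decaying solution and a second radial bound state is about to appear. This value lies in the window where \cite{MPS} reports complicated numerical features.

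Some questions remain open. For a nonradial potential with $N\ge2$ and $m(0)>0$, we have no general criterion for the presence of nonzero exceptional points. Our arguments use compact support, whereas the results of \cite{Nachman,Music} for $N=0$ allow weighted $L^p$ potentials. Finally, we have not addressed the conjecture of \cite{MPS} on blow-up for the Novikov--Veselov equation. The potentials of the first example with $\E=\emptyset$ would be natural test cases for it.

\appendix

\section{Spectral Properties of the Quadratic Form}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:courant}]
Let $\mathcal N\subset\cD$ be a maximal subspace on which $\fq$ is negative definite. Then $\fq\ge0$ on the $\fq$-orthogonal complement of $\mathcal N$. Suppose that $d>N$. Some nonzero combination $g$ of the $d$ functions $h1_\Omega$ then lies in this complement, and $\fq(g)=0$. By the Cauchy--Schwarz inequality, $g$ is $\fq$-orthogonal to the complement as well. Hence $Hg=0$. But $g$ vanishes on the further nodal domain, which contradicts unique continuation.
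\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BS}]
Let $\rho=e^{2\pi\ell}$ be so large that $\operatorname{supp}q\subset\{|z|<\rho\}$, and let $\sigma_\rho$ be normalized arc length on $|z|=\rho$. The space $\cD_\rho=\{g\in\cD:\int g\,d\sigma_\rho=0\}$ is a Hilbert space with norm $\|\nabla g\|_2$. Multiplication by $v$ is a compact operator $V:\cD_\rho\to\mathcal H$. Its adjoint is
\[
V^*f=G_0*\left(vf-\langle v,f\rangle\sigma_\rho\right).
\]
For $|z|\le\rho$ we have $G_0*\sigma_\rho=-\ell$. So $K(\ell)=VV^*\ge0$.

The operators $UVV^*$ and $V^*UV$ have the same nonzero eigenvalues, with the same Jordan structure. The second is self-adjoint, and $I+V^*UV$ represents $\fq$ on $\cD_\rho$. The number of eigenvalues below $-1$ is thus the negative index of $\fq$ on $\cD_\rho$, which is at most $N$. It equals $N$ once the disc $|z|<\rho$ supports an $N$-dimensional negative subspace of $C_0^\infty$. If $q$ is even in $y$, all of these operators commute with the reflection, and the argument applies to each parity.
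\end{proof}

\end{document}
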